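\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\La}{\Lambda_0(\alpha)}
\newcommand{\ve}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hausdorff operators on power series spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
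Albanese, Bonet and Ricker proved that the spectrum of the Ces\`aro operator $\sC$ decides whether a power series space $\La$ of finite type is nuclear. We extend their theorem to the whole commutant of $\sC$, which consists of Hausdorff matrices. If $\La$ is nuclear, then the spectrum of every operator in the commutant is described by a condition of corona type. If $\La$ is not nuclear, then every such operator, outside a trivial two-dimensional family, has only constant eigenvectors and a spectrum with interior points. The corona type description fails in every non-nuclear $\La$, and so it too characterizes nuclearity.
\end{abstract}

\maketitle

\section{Introduction.}

The discrete Ces\`aro operator, given by $(\sC x)_n:=\frac{x_0+\dots+x_n}{n+1}$ for $n\in\N_0$, is the best known of the \textit{Hausdorff matrices}
\[
H(\mu):=\Delta\,\diag(\mu_n)\,\Delta,\qquad \Delta=\Delta^{-1}:=\Big((-1)^j\tbinom nj\Big)_{n,j\in\N_0},\qquad \mu\in\C^{\N_0};
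\]
it corresponds to $\mu_n=\frac1{n+1}$. When $\mu$ is the moment sequence of a complex measure $\nu$ on $(0,1]$ we write $H_\nu$ for $H(\mu)$. The Ces\`aro and H\"older means of positive order and the Euler means are of this kind, \cite[Ch.~XI]{H}. In Banach sequence spaces the spectrum of $H_\nu$ has long been studied by means of the Mellin transform
\[
\wh\nu(z):=\int_{(0,1]}t^z\,d\nu(t),\qquad z\in\ov\Pi,\quad \Pi:=\{z\in\C\colon \re z>0\}.
\]
We mention Pitt's Mercerian theorems \cite{P}, the determination by Leibowitz \cite{L} of the spectrum in $\ell_p$ for absolutely continuous $\nu$, and Sharma's theorem \cite{Sh} that the spectrum in $c$ is uncountable unless it has at most two points.

Our setting is the Fr\'echet space $\La$, the power series space of finite type associated with a sequence $\alpha_n\uparrow\infty$. It is nuclear exactly when $\log n=o(\alpha_n)$. Put $\Sigma:=\{\frac1m\colon m\in\N\}$. The main theorem of Albanese, Bonet and Ricker \cite{ABR} states that the nuclearity of $\La$ is equivalent to each of the conditions
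\begin{gather*}
0\notin\sigma(\sC),\qquad \sigma_{pt}(\sC)=\Sigma,\qquad \sigma_{pt}(\sC)\ne\{1\},\\
\sigma(\sC)=\Sigma,\qquad \sigma(\sC)=\sigma_{pt}(\sC).
\end{gather*}
Analogous results hold in the duals of power series spaces of infinite type, \cite{ABR2}, and in smooth sequence spaces of finite type, \cite{K}. These papers enlarge the class of spaces but keep the operator, and their proofs use the explicit matrix of $(\sC-\lambda I)^{-1}$.

The purpose of this paper is to replace $\sC$ by an arbitrary member of its commutant $\cH(\alpha)$ in $\cL(\La)$. This algebra consists of the Hausdorff matrices which act continuously in $\La$, and it contains every $H_\nu$ (Proposition \ref{p.comm}). Call $H(\mu)$ \textit{degenerate} if $\mu_1=\mu_2=\cdots$. The degenerate operators are the linear combinations of $I$ and the projection $x\mapsto(x_0,x_0,\dots)$, so their spectrum does not depend on $\alpha$. Without any regularity assumption on $\alpha$, we prove in Theorem \ref{t.main} that the statements below are equivalent.
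\begin{itemize}
\item[\rm (i)] $\La$ is nuclear.
\item[\rm (ii)] $\sigma_{pt}(T)=\{\mu_n\colon n\in\N_0\}$ for every $T=H(\mu)\in\cH(\alpha)$.
\item[\rm (iii)] Some non-degenerate $T\in\cH(\alpha)$ has a non-constant eigenvector.
\item[\rm (iv)] Some non-degenerate $T\in\cH(\alpha)$ has a spectrum with empty interior.
\item[\rm (v)] $\sigma(H_\nu)$ is countable for every measure $\nu$.
\item[\rm (vi)] $\sigma(H_\nu)\su\ov{\wh\nu(\Pi)}$ for every measure $\nu$.
\item[\rm (vii)] $\sigma(T)=\sigma_v(T)$ for every $T\in\cH(\alpha)$.
\end{itemize}
The set $\sigma_v(T)$ in (vii) is defined in \eqref{e.vis} through the polynomials which interpolate $\mu$. Thus (vii) determines the spectrum of every operator in the commutant, in every nuclear $\La$. For $T=H_\nu$ it says that $\lambda\notin\sigma(H_\nu)$ if and only if $\lambda\neq\mu_0$ and for each $\ve>0$ there is $c>0$ with
\begin{equation}\label{e.corona}
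|\wh\nu(z)-\lambda|+\prod_{j=1}^n\min\Big\{1,\Big|1-\frac zj\Big|\Big\}\ \ge\ c\,e^{-\ve\alpha_n},\qquad z\in\Pi,\ n\in\N .
\end{equation}
Conditions of this kind are familiar from norm controlled inversion in quotients of $H^\infty$, \cite{GMN}. The letter $v$ stands for ``visible'', a term borrowed from Nikolski \cite{N}.

Section 2 contains a two-sided resolvent estimate, which takes the place of the explicit formula available for $\sC$. Section 3 treats nuclear spaces and Section 4 the non-nuclear ones. In the latter case we determine $\sigma(H_\nu)\setminus\{0\}$ for all absolutely continuous $\nu$ (Proposition \ref{p.ac}). We also construct one measure which violates (vi) and (vii) in all non-nuclear spaces (Proposition \ref{p.WP}); this is a quantitative form of the Wiener--Pitt phenomenon \cite{WP}. The characterizations are collected in Section 5. There we also show that ``some'' can be replaced by ``every'' in (iv) precisely when $n=o(\alpha_n)$, and that the theorem of \cite{ABR} holds in its original form for the Ces\`aro and H\"older means of all positive orders.

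\section{Continuity and resolvent estimates in $\La$}

Sequences are indexed by $\N_0$, and $\alpha$ is always positive and increases to $\infty$. The space $\La$ consists of all $x\in\C^{\N_0}$ for which the norms
\[
q_\ve(x):=\sup_n e^{-\ve\alpha_n}|x_n|,\qquad \ve>0,
\]
are finite. The unit vectors $e_n$ form a basis. For $T\in\cL(\La)$, the resolvent set $\rho(T)$ is the set of all $\lambda\in\C$ for which $\lambda I-T$ is invertible in $\cL(\La)$, and $\sigma(T):=\C\setminus\rho(T)$. The set of eigenvalues is $\sigma_{pt}(T)$. As in \cite{ABR}, $\rho^*(T)$ consists of the points having a neighbourhood in $\rho(T)$ on which the resolvent is equicontinuous. Its complement $\sigma^*(T)$ is closed and contains $\sigma(T)$.

A sequence $(c_n)$ in $[0,\infty]$ is called \textit{moderate} if $\sup_ne^{-\ve\alpha_n}c_n<\infty$ for every $\ve>0$. Sums and products of moderate sequences are moderate. The nuclearity criterion $\log n=o(\alpha_n)$, \cite[Remark 2.1]{ABR}, says that $(n^\gamma)_n$ is moderate for one, and hence for every, $\gamma>0$. For a sequence $x$ and a lower triangular matrix $T=(h_{mj})$ put
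\[
\|x\|_n:=\max_{j\le n}|x_j|,\qquad \|T\|_n:=\max_{m\le n}\sum_j|h_{mj}|,
\]
so that $\|Tx\|_n\le\|T\|_n\|x\|_n$. As $\alpha$ increases, $q_\ve(x)=\sup_ne^{-\ve\alpha_n}\|x\|_n$.

\begin{lemma}\label{l.equi}
A set $\mathcal T$ of lower triangular matrices is an equicontinuous subset of $\cL(\La)$ if and only if $(\sup_{T\in\mathcal T}\|T\|_n)_n$ is moderate.
\end{lemma}

\begin{proof}
Sufficiency follows from $q_{2\ve}(Tx)\le q_\ve(x)\sup_ne^{-\ve\alpha_n}\|T\|_n$. If $\mathcal T$ is equicontinuous, then for each $\ve>0$ there is $M$ with $q_\ve(Tx)\le M\sup_j|x_j|$ for all $T\in\mathcal T$ and all bounded $x$. Hence $\|T\|_n\le Me^{\ve\alpha_n}$.
\end{proof}

We recall some classical facts from \cite[Ch.~XI]{H}. Let $T=H(\mu)=(h_{nj})$, and let $L$ be the linear functional on polynomials with $L(t^n)=\mu_n$. With square brackets denoting divided differences,
\begin{equation}\label{e.entries}
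h_{nj}=\binom njL\big(t^j(1-t)^{n-j}\big)=(-1)^{n-j}\frac{n!}{j!}\,\mu[j,\dots,n],\qquad 0\le j\le n.
\end{equation}
Thus
\[
(Tx)_n=L(B_nx),\quad\text{where}\quad B_nx(t):=\sum_{j=0}^nx_j\binom njt^j(1-t)^{n-j}.
\]
Every row of $T$ has sum $\mu_0$. Multiplying by $t+(1-t)$ under $L$ shows that $\sum_j|h_{nj}|$ increases with $n$, so it equals $\|T\|_n$. The matrix $A:=H((n)_n)=\sC^{-1}-I$ commutes with $T$, and
\begin{equation}\label{e.A}
((A-zI)x)_0=-zx_0,\qquad ((A-zI)x)_j=j\big((1-\tfrac zj)x_j-x_{j-1}\big),\quad j\ge1 .
\end{equation}

Unless otherwise stated, a \textit{measure} is a finite complex Borel measure on $(0,1]$; a mass at $0$ would only alter $\mu_0$. Measures form a Banach algebra under multiplicative convolution, with unit $\delta_1$. We have $H_{\nu*\tau}=H_\nu H_\tau$ and $\|H_\nu\|_n\le\|\nu\|$.

The argument for the first assertion below is the classical one; compare \cite{HS}, \cite{R}.

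\begin{prop}\label{p.comm}
The commutant $\cH(\alpha)$ of $\sC$ in $\cL(\La)$ consists of all $T=H(\mu)$ for which $(\|T\|_n)_n$ is moderate. For such $T$, a point $\lambda$ lies in $\rho(T)$ if and only if $\lambda\ne\mu_n$ for all $n$ and $(\|R(\lambda)\|_n)_n$ is moderate, where
\[
R(\lambda):=H\big(((\lambda-\mu_n)^{-1})_n\big).
\]
\end{prop}

\begin{proof}
Let $y\in\La'$ satisfy $\sC'y=\frac1{m+1}y$ and put $y_k:=y(e_k)$. Since $\sC(e_k-e_{k+1})=\frac{e_k}{k+1}$, we get $y_k-y_{k+1}=\frac{m+1}{k+1}y_k$. So the eigenspace is one-dimensional, spanned by $y^{(m)}\colon x\mapsto(\Delta x)_m$. If $T$ commutes with $\sC$, it follows that $T'y^{(m)}=\mu_my^{(m)}$ for some $\mu_m\in\C$, that is, $T=H(\mu)$. Lemma \ref{l.equi} now gives the first assertion.

The functional $y^{(m)}$ vanishes on the range of $\mu_mI-T$, so $\mu_m\in\sigma(T)$. For any other $\lambda$, the inverse of $\lambda I-T$ in $\C^{\N_0}$ is $R(\lambda)$, and Lemma \ref{l.equi} applies again.
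\end{proof}

For $0\le k\le n$, let $p_{k,n}$ be the polynomial of degree at most $n-k$ with $p_{k,n}(j)=\mu_j$ for $k\le j\le n$. For $k\ge1$ put
\[
\omega_{k,n}(z):=\prod_{i=k}^n\Big(1-\frac zi\Big),
\]
an empty product being $1$. Newton's interpolation formula, with the nodes taken in decreasing and in increasing order, and \eqref{e.entries} give
\begin{equation}\label{e.newton}
p_{k,n}=\sum_{j=k}^nh_{nj}\,\omega_{j+1,n}=\sum_{l=k}^n\frac kl\,h_{lk}\,\omega_{k,l-1},\qquad 1\le k\le n.
\end{equation}
From $|1-\frac zi|\le\exp\big(-\frac{\re z}i+\frac{|z|^2}{2i^2}\big)$ we obtain
\begin{equation}\label{e.omega}
|\omega_{k,n}(z)|\le e^{|z|^2}\Big(\frac k{n+1}\Big)^{\re z},\qquad z\in\Pi,\ 1\le k\le n+1.
\end{equation}

The next lemma shows that $p_{k,n}(z)$ is an approximate eigenvalue of $T$ wherever $\omega_{k,n}(z)$ is small. It is important that the constants do not depend on $n$.

\begin{lemma}\label{l.approx}
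Let $T=H(\mu)$, let $1\le k\le n$ and suppose that $|\omega_{k,n}(z)|<1$. Then $|z-n|<n$, and there is a sequence $x$ with $\|x\|_n=1$ and
\begin{equation}\label{e.approx}
\|Tx-p_{k,n}(z)x\|_n\le2\|T\|_n\,|\omega_{k,n}(z)|.
\end{equation}
If $T=H_\nu$, then also
\begin{equation}\label{e.symbol}
|\wh\nu(z)-p_{k,n}(z)|\le2\|\nu\|\,|\omega_{k,n}(z)|.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $|1-\frac zi|<1$ means that $|z|^2<2i\re z$. Let $r\in[k,n]$ be the least index for which it holds. It then holds for all $i\ge r$; in particular $|z-n|<n$. Moreover, $|\omega_{j,n}(z)|\le|\omega_{k,n}(z)|$ for $k\le j\le r$, so \eqref{e.newton} yields
\[
|p_{k,n}(z)-p_{r,n}(z)|\le\|T\|_n|\omega_{k,n}(z)|.
\]
It therefore suffices to prove \eqref{e.approx} and \eqref{e.symbol} for $k=r$, without the factor $2$.

Inserting $(t+(1-t))^{n-l}$ under $L$ we find
\[
\frac rl\,h_{lr}=\binom{l-1}{r-1}L\big(t^r(1-t)^{l-r}\big)=\sum_{j=r}^n\binom{l-1}{r-1}\binom{n-l}{j-r}L\big(t^j(1-t)^{n-j}\big).
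\]
Since $\sum_{l=r}^n\binom{l-1}{r-1}\binom{n-l}{j-r}=\binom nj$ for $r\le j\le n$, this implies
\begin{equation}\label{e.column}
\sum_{l=r}^n\frac rl\,|h_{lr}|\le\|T\|_n .
\end{equation}

Put $x_j:=\omega_{j+1,n}(z)$ for $r\le j\le n$ and $x_j:=0$ otherwise. Then $\|x\|_n=x_n=1$. By \eqref{e.A}, $(A-zI)x$ agrees with $r\omega_{r,n}(z)e_r$ in the coordinates $0,\dots,n$. Let $u:=Tx-p_{r,n}(z)x$. Then $u_j=0$ for $j<r$, and $u_n=0$ by \eqref{e.newton}. As $AT=TA$,
\[
\Big(1-\frac zl\Big)u_l-u_{l-1}=\frac rl\,h_{lr}\,\omega_{r,n}(z),\qquad r<l\le n.
\]
Hence $|u_{l-1}|\le|u_l|+\frac rl|h_{lr}||\omega_{r,n}(z)|$, and \eqref{e.column} gives $\|u\|_n\le\|T\|_n|\omega_{r,n}(z)|$.

Finally, the binomial series for $(1-(1-t))^{z-r}$ shows that
\[
t^z=\sum_{l=r}^\infty\binom{l-1}{r-1}t^r(1-t)^{l-r}\,\omega_{r,l-1}(z),\qquad 0<t\le1 .
\]
The coefficients of $\omega_{r,l-1}(z)$ are non-negative and have sum $1$ (take $z=0$). So the terms with $l>n$ contribute at most $|\omega_{r,n}(z)|$. By \eqref{e.newton}, the $\nu$-integral of the remaining terms is $p_{r,n}(z)$.
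\end{proof}

For $T=H(\mu)$, $\lambda\in\C$ and $n\in\N$ define
\[
d_n(\lambda):=\min\Big\{1,\ \min_{1\le k\le n}\ \inf_{z\in\C}\big(|p_{k,n}(z)-\lambda|+|\omega_{k,n}(z)|\big)\Big\}
\]
and, with the convention $1/0=\infty$,
\begin{equation}\label{e.vis}
\sigma_v(T):=\{\mu_0\}\cup\big\{\lambda\in\C\colon (1/d_n(\lambda))_n\text{ is not moderate}\big\}.
\end{equation}
Note that $\sigma_v(T)$ contains every $\mu_n$.

\begin{prop}\label{p.est}
Let $T=H(\mu)$ and $\lambda\notin\{\mu_j\colon j\in\N_0\}$. Then, for all $n\in\N$,
\[
\frac1{d_n(\lambda)}\le1+(1+2\|T\|_n)\|R(\lambda)\|_n
\qquad\text{and}\qquad
\|R(\lambda)\|_n\le\frac1{|\lambda-\mu_0|}+\frac{16\,n^3}{d_n(\lambda)^2}.
\]
In particular, $\sigma_v(T)\su\sigma(T)$ for every $\alpha$ and every $T\in\cH(\alpha)$.
\end{prop}

\begin{proof}
If $|\omega_{k,n}(z)|<1$, then the sequence $x$ of Lemma \ref{l.approx} satisfies
\[
1=\|R(\lambda)(\lambda I-T)x\|_n\le\|R(\lambda)\|_n\big(|p_{k,n}(z)-\lambda|+2\|T\|_n|\omega_{k,n}(z)|\big).
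\]
This proves the first inequality. It shows that $d:=d_n(\lambda)>0$ and, by Proposition \ref{p.comm}, that $\sigma_v(T)\su\sigma(T)$.

Write $R(\lambda)=(r_{nk})$ and fix $1\le k\le n$. Choose $\eta\in[\frac d3,\frac d2]$ so that $\omega_{k,n}$ has no critical value of modulus $\eta$. The open set $U:=\{|\omega_{k,n}|<\eta\}$ has smooth boundary and contains $k,\dots,n$. Its closure lies in the disc $|z-n|<n$, and $|\lambda-p_{k,n}|\ge\frac d2$ on $\ov U$. By \eqref{e.entries} and the Cauchy integral formula for divided differences,
\[
r_{nk}=\frac{-1}{2\pi ik}\int_{\partial U}\frac{dz}{(\lambda-p_{k,n}(z))\,\omega_{k,n}(z)}.
\]
On any line, $|\omega_{k,n}|^2$ is a non-constant real polynomial of degree at most $2n$. So each horizontal and each vertical line meets $\partial U$ at most $2n$ times, and $\partial U$ has length at most $8n^2$. Hence $|r_{nk}|\le8n^2d^{-2}$. The remaining entry $r_{n0}$ is estimated from $\sum_{k=0}^nr_{nk}=(\lambda-\mu_0)^{-1}$.
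\end{proof}

For $T=H_\nu$ the interpolating polynomials can be eliminated. Put
\[
\kappa_n(z):=\prod_{j=1}^n\min\Big\{1,\Big|1-\frac zj\Big|\Big\},\qquad
d_n^*(\lambda):=\min\Big\{1,\inf_{z\in\Pi}\big(|\wh\nu(z)-\lambda|+\kappa_n(z)\big)\Big\}.
\]
We always have $\kappa_n(z)\le|\omega_{k,n}(z)|$, with equality for some $k\le n$ whenever $\kappa_n(z)<1$. Thus \eqref{e.symbol} implies
\begin{equation}\label{e.compare}
(1+2\|\nu\|)^{-1}d_n^*(\lambda)\le d_n(\lambda)\le(1+2\|\nu\|)\,d_n^*(\lambda),
\end{equation}
and $d_n$ may be replaced by $d_n^*$ in \eqref{e.vis}. Observe also that $\wh\nu(z)\to\nu(\{1\})$ uniformly as $\re z\to\infty$. In particular, the closure of $\{\mu_n\colon n\in\N_0\}$ is
\[
S_\nu:=\{\mu_n\colon n\in\N_0\}\cup\{\nu(\{1\})\}.
\]

\begin{lemma}\label{l.poly}
Let $T=H_\nu$ and let $Q\su\C\setminus S_\nu$ be compact. There is $M>0$ such that $\|R(\lambda)\|_n\le Mn^M$ for all $\lambda\in Q$ and $n\in\N$.
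\end{lemma}

\begin{proof}
There are $a\in\N$ and $c\in(0,1)$ such that $\dist(\wh\nu(z),Q)\ge c$ whenever $\re z\ge a$ or $\dist(z,\N)\le c$. For all other $z\in\Pi$ we have $|1-\frac zj|\ge\frac cj$ if $j\le a$, and $|1-\frac zj|\ge1-\frac aj$ if $j>a$. For such $z$, therefore, $\kappa_n(z)\ge c^an^{-a}$. So $d_n^*\ge c^an^{-a}$ on $Q$. Now apply \eqref{e.compare} and Proposition \ref{p.est}.
\end{proof}

\section{The spectrum in the nuclear case}

The second estimate in Proposition \ref{p.est} loses a power of $n$. In a nuclear space this loss is harmless.

\begin{theorem}\label{t.nuc}
Let $\La$ be nuclear. Then every $T=H(\mu)\in\cH(\alpha)$ satisfies
\[
\sigma_{pt}(T)=\{\mu_n\colon n\in\N_0\}\qquad\text{and}\qquad\sigma(T)=\sigma_v(T).
\]
\end{theorem}

\begin{proof}
In $\C^{\N_0}$ the eigenvalues of $T$ are the numbers $\mu_m$, with eigenvectors $\Delta e_m=((-1)^m\binom nm)_n$. These grow polynomially and so belong to $\La$. If $\lambda\notin\sigma_v(T)$, then $(\|R(\lambda)\|_n)_n$ is moderate by Proposition \ref{p.est}, because $(n^3)_n$ is moderate. Thus $\lambda\in\rho(T)$. The opposite inclusion is part of Proposition \ref{p.est}.
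\end{proof}

\begin{corollary}\label{c.nuc}
Let $\La$ be nuclear and let $\nu$ be any measure. Then
\[
\{\mu_n\colon n\in\N_0\}\su\sigma(H_\nu)\su\sigma^*(H_\nu)=S_\nu .
\]
The point $\lambda=\nu(\{1\})$ lies in $\rho(H_\nu)$ if and only if $\lambda\neq\mu_0$ and \eqref{e.corona} holds for every $\ve>0$, with some $c=c(\ve)>0$.
\end{corollary}

\begin{proof}
Lemmas \ref{l.poly} and \ref{l.equi} give $\sigma^*(H_\nu)\su S_\nu$. Equality holds because $\sigma^*(H_\nu)$ is closed and contains every $\mu_n$. The last assertion is Theorem \ref{t.nuc} combined with \eqref{e.compare}.
\end{proof}

\begin{remark}
(i) For $\sC$, the identity $\sigma^*(\sC)=\Sigma\cup\{0\}$ is proved in \cite[Proposition 2.12(ii)]{ABR} under the additional hypothesis $\inf_n(\alpha_{n+1}-\alpha_n)>0$. By Corollary \ref{c.nuc} this hypothesis is not needed.

(ii) The status of the point $\nu(\{1\})$ does depend on $\alpha$. For the Euler mean $H_{\delta_q}$, with $0<q<1$, formula \eqref{e.entries} gives $\|R(0)\|_n=(\frac2q-1)^n$. Hence $H_{\delta_q}$ is invertible in $\La$ exactly when $n=o(\alpha_n)$.
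\end{remark}

\section{The spectrum in the non-nuclear case}

Suppose that $\La$ is not nuclear. Then there is an infinite set $N\su\N\setminus\{1\}$ on which $\alpha_n/\log n$ is bounded. Consequently every moderate sequence satisfies
\begin{equation}\label{e.N}
c_n\le n^{o(1)},\qquad n\to\infty,\ n\in N.
\end{equation}
Nothing is known about $\alpha_n$ for $n\notin N$, so the Newton series of $\mu$ need not converge. We use normal families instead.

\begin{theorem}\label{t.non}
Let $\La$ be non-nuclear and let $T=H(\mu)\in\cH(\alpha)$ be non-degenerate.
\begin{itemize}
\item[\rm (i)] Every eigenvector of $T$ is a constant sequence. Hence $\sigma_{pt}(T)=\{\mu_0\}$.
\item[\rm (ii)] $\sigma(T)$ has non-empty interior.
\end{itemize}
\end{theorem}

\begin{proof}
(i) After subtracting a multiple of $I$ from $T$, suppose that $Tx=0$ for a non-constant $x\in\La$. Since $\Delta e_0=(1,1,\dots)$, there is $m\ge1$ with $(\Delta x)_m\ne0$. There is also $m'\ge1$ with $\mu_{m'}\neq0$. For any sequence $u$ define the polynomial
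\[
Y_n(u,z):=\sum_{j=0}^n(-1)^j\binom zju_j=u_0-\sum_{j=1}^n\frac zj\,\omega_{1,j-1}(z)\,u_j .
\]
Then $Y_n(u,j)=(\Delta u)_j$ for $0\le j\le n$. By \eqref{e.omega}, for each compact $Q\su\Pi$ there is $M_Q$ with $|Y_n(u,z)|\le M_Q\|u\|_n$ on $Q$. Using \eqref{e.A} and telescoping, we get
\begin{equation}\label{e.parts}
Y_n((A-zI)u,z)=-z\,\omega_{1,n}(z)\,u_n .
\end{equation}
Put $f_n:=Y_n(x,\cdot)$ and $g_n:=Y_n(Te_0,\cdot)$. For large $n$ we have $f_n(m)=(\Delta x)_m$ and $g_n(m')=\mu_{m'}$. By \eqref{e.N}, both $|f_n|$ and $|g_n|$ are at most $n^{o(1)}$ for $n\in N$, uniformly on compact subsets of $\Pi$.

We claim that the product $f_ng_n$ is small. Fix $z\in\Pi$ and $n$. Define $v$ by $v_j:=0$ for $j\ge n$ and
\[
v_{j-1}:=-\sum_{l=j}^n\omega_{j,l-1}(z)\frac{x_l}l,\qquad 1\le j\le n .
\]
By \eqref{e.omega}, $\|v\|_n\le e^{|z|^2}(1+\log n)\|x\|_n$. By \eqref{e.A}, there is $\beta\in\C$ such that $x=(A-zI)v+\beta e_0$ in the coordinates $0,\dots,n$. Applying $Y_n(\cdot,z)$ and \eqref{e.parts} shows that $\beta=f_n(z)$. Applying first $T$ and then $Y_n(\cdot,z)$ gives
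\[
f_n(z)g_n(z)=z\,\omega_{1,n}(z)\,(Tv)_n .
\]
So \eqref{e.omega} and \eqref{e.N} imply that $|f_ng_n|\le n^{-1/2+o(1)}$ for $n\in N$, uniformly on $D:=\{|z-1|\le\frac12\}$.

On the other hand, $D\su D_m:=\{|z-m|\le m-\frac14\}\su\Pi$. As $\log|f_n|$ is subharmonic, its area mean over $D_m$ is at least $\log|(\Delta x)_m|$. Since $\log|f_n|\le o(\log n)$ on $D_m\setminus D$, it follows that $\int_D\log|f_n|\ge-o(\log n)$ for $n\in N$. The same argument, with $D_{m'}$, applies to $g_n$. Adding the two inequalities contradicts the bound for $f_ng_n$.

(ii) Let $\lambda\in\rho(T)$ and let $Q\su\Pi$ be compact. By Proposition \ref{p.est} and \eqref{e.N}, $d_n(\lambda)\ge n^{-o(1)}$ for $n\in N$. By \eqref{e.omega}, $\omega_{1,n}$ tends to $0$ on $Q$ like a negative power of $n$. Hence $p_{1,n}$ omits the value $\lambda$ on $Q$ for all large $n\in N$.

If $\rho(T)$ has at most one point, then there is nothing to prove. Otherwise the polynomials $p_{1,n}$, $n\in N$, eventually omit two fixed values on each relatively compact subdomain of $\Pi$. Moreover, $p_{1,n}(1)=\mu_1$. By Montel's theorem and a diagonal argument, a subsequence converges locally uniformly to a holomorphic function $F$ on $\Pi$. As $F(j)=\mu_j$ for all $j\ge1$, the function $F$ is not constant. By Hurwitz's theorem it omits every $\lambda\in\rho(T)$. So the open set $F(\Pi)$ lies in $\sigma(T)$.
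\end{proof}

For a measure $\nu$ and $z\in\Pi$ we have $d_n^*(\wh\nu(z))\le|\omega_{1,n}(z)|\le e^{|z|^2}n^{-\re z}$. Hence, whenever $\La$ is not nuclear,
\begin{equation}\label{e.incl}
\wh\nu(\Pi)\cup\{\mu_0\}\su\sigma_v(H_\nu)\su\sigma(H_\nu).
\end{equation}

We can say more when $\nu=b\delta_1+f\,dt$ with $f\in L^1(0,1)$. The tool is the Paley--Wiener theorem, \cite[Ch.~2, Theorem 4.1]{GLS}. After the substitution $t=e^{-s}$ it reads as follows: \textit{if $\lambda\neq b$ and $\lambda\notin\wh\nu(\ov\Pi)$, then $\lambda\delta_1-\nu$ is invertible in the algebra of measures.} Now let $\lambda\notin\wh\nu(\Pi)\cup\{b\}$. Applying the theorem to $t^\ve\nu$ for each $\ve>0$, we obtain a locally finite measure $\varrho_\lambda$ on $(0,1]$ with
\[
\int t^\ve\,d|\varrho_\lambda|<\infty\quad(\ve>0),\qquad \wh{\varrho}_\lambda=\frac1{\lambda-\wh\nu}\quad\text{on }\Pi .
\]
Put $V_\lambda(r):=|\varrho_\lambda|([\frac1r,1])$ for $r\ge1$.

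\begin{prop}\label{p.ac}
Let $\La$ be non-nuclear and let $\nu=b\delta_1+f\,dt$ with $f\in L^1(0,1)$. Then
\[
\wh\nu(\Pi)\cup\{\mu_0\}\su\sigma(H_\nu)\su\sigma^*(H_\nu)=\ov{\wh\nu(\Pi)}.
\]
A point $\lambda\notin\wh\nu(\Pi)\cup\{\mu_0,b\}$ lies in $\rho(H_\nu)$ if and only if $\log V_\lambda(n)=o(\alpha_n)$.
\end{prop}

\begin{proof}
Off $\ov{\wh\nu(\Pi)}$, the inverse of $\lambda\delta_1-\nu$ is a measure whose norm is locally bounded in $\lambda$. So the displayed formula follows from Lemma \ref{l.equi} and \eqref{e.incl}.

Fix $\lambda\notin\wh\nu(\Pi)\cup\{\mu_0,b\}$ and write $\varrho:=\varrho_\lambda$ and $V:=V_\lambda$. The letter $M$ denotes various constants depending only on $\nu$ and $\lambda$. It suffices to prove that
\begin{equation}\label{e.V}
M^{-1}V(n)-M\le\|R(\lambda)\|_n\le MV(n)\qquad\text{for large }n.
\end{equation}
Note that $V(r)\ge V(1)=|\lambda-b|^{-1}$ and $V(s)\le Ms^{1/2}$. Let $\varrho^r$ be the restriction of $\varrho$ to $[\frac1r,1]$ and put
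\[
\tau:=\delta_1-(\lambda\delta_1-\nu)*\varrho^r=(\lambda\delta_1-\nu)*(\varrho-\varrho^r).
\]
Then $\tau$ is concentrated on $(0,\frac1r)$, with $\|\tau\|\le MV(r)$ and $\varrho=\varrho^r+\varrho*\tau$. Hence $V(rs)\le V(r)+V(s)\|\tau\|\le Ms^{1/2}V(r)$ for all $r,s\ge1$. Summing over dyadic intervals gives
\begin{equation}\label{e.W}
\int\min\{1,rt\}\,d|\varrho|(t)\le V(r)+\sum_{i\ge0}2^{-i}V(2^{i+1}r)\le MV(r).
\end{equation}
If $x_0=0$, then $(R(\lambda)x)_n=\int B_nx\,d\varrho$ and $|B_nx(t)|\le\min\{1,nt\}\|x\|_n$. Since $R(\lambda)$ multiplies constant sequences by $(\lambda-\mu_0)^{-1}$, the upper bound in \eqref{e.V} follows from \eqref{e.W}.

For the lower bound, let $\theta$ be the probability measure $\frac{dt}{ht}$ on $[e^{-h},1]$. Fix $h>0$ so small that $\nu_1:=f\,dt$ satisfies $\|\nu_1-\theta*\nu_1\|\le\frac12|\lambda-b|$. The identity
\[
(\lambda-b)(\varrho-\theta*\varrho)=\delta_1-\theta+(\nu_1-\theta*\nu_1)*\varrho
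\]
shows that $|\theta*\varrho|([\frac1r,1])\ge\frac12V(r)-M$. So there is a Borel function $\phi$, vanishing on $[0,\frac1r)$ and with $|\phi|\le1$, such that $\psi(t):=\int\phi(tu)\,d\theta(u)$ satisfies
\[
\Big|\int\psi\,d\varrho\Big|\ge\tfrac12V(r)-M .
\]
The function $\psi$ vanishes on $[0,\frac1r)$, and $|\psi|\le1$ and $|\psi'(t)|\le\frac2{ht}$ almost everywhere. Hence $|\psi(u)-\psi(t)|\le M|u-t|/t$ for $u\in[0,1]$ and $t\in(0,1]$.

Take $r:=n/K$, where $1\le K\le n$, and $x_j:=\psi(j/n)$ for $j\le n$. Then $B_nx(t)$ is the expectation of $\psi(X/n)$, where $X$ is binomial with parameters $n$ and $t$. If $t\ge\frac1{2r}$, then $|B_nx(t)-\psi(t)|\le M(nt)^{-1/2}\le MK^{-1/2}$. If $t<\frac1{2r}$, then $\psi(t)=0$ and Chebyshev's inequality gives $|B_nx(t)|\le\mathbb P(X\ge K)\le4rt/K$. In both cases
\[
|B_nx(t)-\psi(t)|\le MK^{-1/2}\min\{1,rt\}.
\]
By \eqref{e.W} we may fix $K$, independently of $n$, so large that
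\[
\|R(\lambda)\|_n\ge\Big|\int B_nx\,d\varrho\Big|\ge\tfrac14V(n/K)-M .
\]
As $V(n)\le MK^{1/2}V(n/K)$, the proof of \eqref{e.V} is complete.
\end{proof}

For the classical means the growth of $V_\lambda$ is logarithmic. This leads to the sequence $\log\log n$, which also governs the boundary spectrum of $\sC$ in the dual spaces studied in \cite[Proposition 3.4]{ABR2}.

\begin{corollary}\label{c.loglog}
In Proposition \ref{p.ac}, assume also that $\int_0^1t^{-\eta}|f(t)|\,dt<\infty$ for some $\eta>0$. Then a point $\lambda\in\wh\nu(i\R)$ outside $\wh\nu(\Pi)\cup\{\mu_0,b\}$ lies in $\rho(H_\nu)$ if and only if $\log\log n=o(\alpha_n)$.
\end{corollary}

\begin{proof}
The function $\lambda-\wh\nu$ is holomorphic for $\re z>-\eta$ and tends to $\lambda-b\neq0$ at infinity in $\ov\Pi$. Let $z_1,\dots,z_q\in i\R$ be its zeros in $\ov\Pi$, repeated according to multiplicity; here $q\geq1$. The locally finite measure $\tau_j:=\delta_1+(1+z_j)t^{-z_j-1}dt$ has Mellin transform $\frac{z+1}{z-z_j}$, and $|\tau_j|([\frac1r,1])=1+|1+z_j|\log r$.

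Suppose that a measure $\tau$ satisfies the hypotheses imposed on $\nu$ and that $\wh\tau(z_j)=0$. The convolution of $\tau$ with $t^{-z_j-1}dt$ has the density
\[
t^{-z_j-1}\int_{[t,1]}u^{z_j}d\tau(u)=-t^{-z_j-1}\int_{(0,t)}u^{z_j}d\tau(u)=O(t^{\eta-1}).
\]
So $\tau*\tau_j$ satisfies the same hypotheses, with $\frac\eta2$ in place of $\eta$.

It follows that $\tau_0:=(\lambda\delta_1-\nu)*\tau_1*\dots*\tau_q$ is a finite measure, which is invertible by the Paley--Wiener theorem. Now $\varrho_\lambda=\tau_0^{-1}*\tau_1*\dots*\tau_q$ gives $V_\lambda(r)\le M(1+\log r)^q$. On the other hand, $\tau_1$ is the convolution of $\varrho_\lambda$ with the finite measure $(\lambda\delta_1-\nu)*\tau_1$, so $\log r\le MV_\lambda(r)$. Apply Proposition \ref{p.ac}.
\end{proof}

The inclusion $\sigma(H_\nu)\su\ov{\wh\nu(\Pi)}$ does not extend to all measures. A counterexample for all non-nuclear spaces at once requires the Wiener--Pitt phenomenon to be visible in the first $n$ rows of the matrix, with a gain of a power of $n$. We achieve this with a very thin random Cantor measure, in the spirit of Salem \cite{Sa}.

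\begin{prop}\label{p.WP}
There is a real measure $\nu$ with $|\wh\nu|\le\frac12$ on $\ov\Pi$ such that, in every non-nuclear space $\La$, the spectrum of $H_\nu$ meets each circle $|\lambda|=r$ with $\frac12<r<1$.
\end{prop}

\begin{proof}
\textit{Step 1.} There is $m_0\ge100$ such that for each $m\ge m_0$ one can find $u_1,\dots,u_m\in[0,1]$ with
\begin{equation}\label{e.random}
\Big|\frac1m\sum_{j=1}^me^{-i\xi u_j}\Big|\le\frac12,\qquad 16\le|\xi|\le16e^{m/100}.
\end{equation}
Indeed, choose the $u_j$ independently and uniformly. For fixed $\xi\ge16$ the expectation of the average has modulus at most $\frac2\xi\le\frac18$. Hoeffding's inequality \cite{Ho} says that the average of $m$ independent variables with values in $[-1,1]$ deviates from its mean by at least $s$ with probability at most $2e^{-ms^2/2}$. Applied to the real and imaginary parts, it bounds the probability of a deviation larger than $\frac14$ by $4e^{-m/64}$. The interval $[16,16e^{m/100}]$ contains at most $128e^{m/100}$ points of $\frac18\mathbb Z$. So, for large $m$, some choice of the $u_j$ makes the modulus of the average at most $\frac38$ at all these points. The average is $1$-Lipschitz in $\xi$ and its modulus is even, which gives \eqref{e.random}.

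\textit{Step 2.} Put $m_g:=2^gm_0$, $s_0:=1$ and $s_{g+1}:=s_ge^{-m_g/100}\le s_g/2$ for $g\in\N_0$. Let $\tau_g$ assign mass $1/m_g$ to each point $e^{-s_gu_j}$, where the $u_j$ satisfy \eqref{e.random} for $m=m_g$. The infinite convolution $\tau:=\tau_0*\tau_1*\cdots$ is a probability measure on $[e^{-2},1]$. Since $|\wh\tau_g(i\xi)|\le\frac12$ for $16/s_g\le|\xi|\le16/s_{g+1}$, we have $|\wh\tau(i\xi)|\le\frac12$ for all $|\xi|\ge16$. Define
\[
\theta:=32\,t^{31}dt,\qquad\nu:=\tau*(\delta_1-\theta),\qquad\text{so that}\quad\wh\nu(z)=\frac z{z+32}\,\wh\tau(z).
\]
Then $|\wh\nu|\le\frac12$ on $i\R$, and hence on $\ov\Pi$ by the Phragm\'en--Lindel\"of principle.

\textit{Step 3.} We claim that, for all large $n$,
\begin{equation}\label{e.powers}
\|H_\nu^k\|_n\ge\tfrac12,\qquad\text{where } k:=\lfloor10^{-6}\log n\rfloor .
\end{equation}
Let $G$ be the least index with $s_G\le\frac1n$. Then $m_{G-1}\le m_0+100\log n\le200\log n$, and so $\sum_{g<G}\sqrt{m_g}\le50\sqrt{\log n}$. The number of atoms of $\tau_g^{*k}$ is at most
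\[
\binom{m_g+k}k=\sum_j\binom{m_g}j\binom kj\le e^{2\sqrt{m_gk}}.
\]
Hence $(\tau_0*\dots*\tau_{G-1})^{*k}$ has at most $e^{100\sqrt{k\log n}}\le n^{1/10}$ atoms. The measure $(\tau_G*\tau_{G+1}*\cdots)^{*k}$ is supported in $[1-\frac{2k}n,1]$. So the support $E\su[e^{-2k},1]$ of $\tau^{*k}$ is covered by at most $n^{1/10}$ intervals of length $n^{-1/2}$.

Let $x$ be the indicator sequence of
\[
J:=\{0\le j\le n\colon\dist(j/n,E)\le n^{-1/2}\}.
\]
Then $J$ has at most $4n^{3/5}$ elements and $\min J\ge\frac12ne^{-2k}$. Chebyshev's inequality gives $B_nx\ge\frac34$ on $E$, whereas
\[
\int_0^1B_nx(t)\,\frac{dt}t=\sum_{j\in J}\frac1j\le8e^{2k}n^{-2/5}.
\]
The difference $\nu^{*k}-\tau^{*k}$ is the convolution of $\theta\le32\frac{dt}t$ with a measure of norm at most $2^k$. Its variation is thus dominated by $32\cdot2^k\frac{dt}t$. Therefore
\[
(H_\nu^kx)_n=\int B_nx\,d\nu^{*k}\ge\tfrac34-256\,(2e^2)^kn^{-2/5},
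\]
which proves \eqref{e.powers}.

\textit{Step 4.} Let $\La$ be non-nuclear and suppose that $\rho(H_\nu)$ contains the circle $|\lambda|=r$, where $\frac12<r<1$. Since $S_\nu\su\{|\lambda|\le\frac12\}$, the functions
\[
w_n(\lambda):=\frac{\log^+\|R(\lambda)\|_n}{\log n},\qquad n\in N,
\]
are continuous and subharmonic on $\{|\lambda|>\frac12\}\cup\{\infty\}$. On the circle $|\lambda|=r$ they are uniformly bounded, by Lemma \ref{l.poly}, and tend pointwise to $0$, by \eqref{e.N}. Fix $r'\in(r,1)$. Majorizing $w_n$ by its Poisson integral and using dominated convergence, we see that $w_n\to0$ uniformly on $|\lambda|=r'$. Cauchy's formula for the finite sections of $H_\nu$ now yields, with $k$ as in \eqref{e.powers},
\[
\|H_\nu^k\|_n\le(r')^{k+1}\max_{|\lambda|=r'}\|R(\lambda)\|_n\le(r')^kn^{o(1)}\to0,\qquad n\in N .
\]
This contradicts \eqref{e.powers}.
\end{proof}

\begin{remark}
In non-nuclear spaces our description is less complete than in nuclear ones. For general $T\in\cH(\alpha)$, and in Proposition \ref{p.ac} for the point $b$, the only exact test we have is the one in Proposition \ref{p.comm}. Proposition \ref{p.WP} shows that even a uniform lower bound for $|\wh\nu-\lambda|$ on $\Pi$ does not place $\lambda$ in $\rho(H_\nu)$.
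\end{remark}

\section{Characterizations of nuclearity}

\begin{theorem}\label{t.main}
For every positive sequence $\alpha_n\uparrow\infty$, the statements {\rm(i)--(vii)} of the Introduction are equivalent.
\end{theorem}

\begin{proof}
Suppose that $\La$ is nuclear. Theorem \ref{t.nuc} gives (ii) and (vii). Corollary \ref{c.nuc} gives (v) and (vi), since $S_\nu\su\ov{\wh\nu(\Pi)}$. The operator $\sC$, with the eigenvector $\Delta e_1$, shows that (iii) and (iv) hold.

Suppose that $\La$ is not nuclear. By Theorem \ref{t.non}, the statements (iii) and (iv) are false, and $\sC$ violates (ii) and (v). The measure of Proposition \ref{p.WP} violates (vi). It also violates (vii). Indeed, $d_n^*(\lambda)\ge\min\{1,|\lambda|-\frac12\}$ and $\mu_0=0$, so $\sigma_v(H_\nu)\su\{|\lambda|\le\frac12\}$.
\end{proof}

The invertibility condition of \cite{ABR} carries over to all measures whose transform decays polynomially.

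\begin{corollary}\label{c.classical}
Let $\nu$ be a measure such that
\[
c\,|z+1|^{-\beta}\le|\wh\nu(z)|\le M|z+1|^{-\gamma},\qquad z\in\Pi,
\]
for some $c,M,\beta,\gamma>0$. Then $\La$ is nuclear if and only if any one of the following conditions holds.
\begin{itemize}
\item[\rm (i)] $0\notin\sigma(H_\nu)$.
\item[\rm (ii)] $\sigma_{pt}(H_\nu)=\{\mu_n\colon n\in\N_0\}$.
\item[\rm (iii)] $\sigma_{pt}(H_\nu)\ne\{\mu_0\}$.
\item[\rm (iv)] $\sigma(H_\nu)=\{\mu_n\colon n\in\N_0\}$.
\item[\rm (v)] $\sigma(H_\nu)=\sigma_{pt}(H_\nu)$.
\end{itemize}
\end{corollary}

\begin{proof}
Here $\nu(\{1\})=0$, no $\mu_n$ vanishes, and $H_\nu$ is non-degenerate. As $\kappa_n(z)=1$ for $|z|\ge2n$, and $\kappa_n(n)=0$, we have
\[
\min\{1,c(2n+1)^{-\beta}\}\le d_n^*(0)\le|\mu_n|\le Mn^{-\gamma}.
\]
So $0\notin\sigma_v(H_\nu)$ exactly when $\La$ is nuclear. In the nuclear case all five conditions follow from Theorem \ref{t.nuc} and Corollary \ref{c.nuc}. Otherwise they all fail, by Proposition \ref{p.est} and Theorem \ref{t.non}.
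\end{proof}

\begin{remark}
The Ces\`aro and H\"older means of order $\gamma>0$ have the densities $\gamma(1-t)^{\gamma-1}$ and $\frac1{\Gamma(\gamma)}(\log\frac1t)^{\gamma-1}$, with the transforms
\[
\frac{\Gamma(\gamma+1)\Gamma(z+1)}{\Gamma(z+\gamma+1)}\qquad\text{and}\qquad(z+1)^{-\gamma},
\]
respectively. Corollaries \ref{c.classical} and \ref{c.loglog} apply to both families. Their spectrum is therefore $\{\mu_n\colon n\in\N_0\}$ if $\log n=o(\alpha_n)$. It is $\wh\nu(\Pi)\cup\{0,1\}$ if this condition fails but $\log\log n=o(\alpha_n)$, and it is $\ov{\wh\nu(\Pi)}$ in all other cases.
\end{remark}

Statement (v) of Theorem \ref{t.main} cannot be extended from measures to all of $\cH(\alpha)$. Requiring all spectra to be small leads to a second growth condition. By \cite[Proposition 2.14]{ABR}, it is also the condition for $\Delta$ to be continuous in a nuclear space $\La$.

\begin{prop}
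The following three conditions on $\alpha$ are equivalent.
\begin{itemize}
\item[\rm (i)] $n=o(\alpha_n)$.
\item[\rm (ii)] $\sigma(T)$ has planar measure zero for every $T\in\cH(\alpha)$.
\item[\rm (iii)] $\sigma(T)$ has empty interior for every $T\in\cH(\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $T=H(\mu)$. By the Borel--Cantelli lemma, for almost every $\lambda$ there is $M$ with $|\lambda-\mu_j|^{-1}\le M2^j$ for all $j$. Since $\|\Delta\|_n=2^n$, we get $\|R(\lambda)\|_n\le M8^n$, which is a moderate sequence by (i).

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). By Theorem \ref{t.main} the space $\La$ is nuclear, so $\sC^{-1}\in\cH(\alpha)$. The function $(z+1)^{i-1}$ is the transform of the measure $\frac1{\Gamma(1-i)}(\log\frac1t)^{-i}dt$. Hence
\[
T:=H\big(((n+1)^i)_n\big)=\sC^{-1}H\big(((n+1)^{i-1})_n\big)\in\cH(\alpha).
\]
By (iii), $\rho(T)$ contains a point $\lambda$ with $e^{-\pi/4}<|\lambda|<e^{\pi/4}$. Write $\lambda=w^i$ with $|\arg w|<\frac\pi4$. The invertible operator $\sC(T-\lambda I)$ equals $H_\nu$ for a measure $\nu$ with
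\[
\wh\nu(z)=\frac{(z+1)^i-\lambda}{z+1}.
\]
This function vanishes at $e^{2\pi l}w-1$ for all large $l\in\N$. So, for each large $n$, it has a zero $z$ with $\frac15e^{-2\pi}n\le|z|\le\frac n4$ and $|\arg z|\le\frac\pi3$. For $\frac n2\le j\le n$ we then have
\[
\Big|1-\frac zj\Big|^2\le1-\frac{|z|}j+\frac{|z|^2}{j^2}\le1-\frac{|z|}{2j}\le1-\frac{e^{-2\pi}}{10}.
\]
Thus $d_n^*(0)\le\kappa_n(z)\le e^{-cn}$ for some $c>0$ and all large $n$. As $0\notin\sigma_v(H_\nu)$ by Proposition \ref{p.est}, the sequence $(e^{cn})_n$ is moderate. This is (i).
\end{proof}

\end{document}
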